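\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black, urlcolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ddt}{\frac{\de}{\de t}}
\newcommand{\cl}{\underline{\rho}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[]{Compressible fluids away from vacuum: a short proof of continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Constantin, Drivas, Nguyen and Pasqualotto that a one dimensional viscous compressible flow can lose smoothness only by forming vacuum. One entropy inequality treats positive and negative pressures together. One Sobolev energy inequality then yields all higher derivatives, and local existence as well. The argument applies to general pressure and viscosity laws and does not use the active potential.
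\end{abstract}

\maketitle

\section{Introduction}

This note concerns the breakdown of smooth solutions of the system
\begin{align}
&\p_t\rho+\p_x(\rho u)=0,\label{eq:mass}\\
&\p_t(\rho u)+\p_x(\rho u^2)=-\p_xp(\rho)+\p_x(\mu(\rho)\p_xu)+\rho f\label{eq:mom}
\end{align}
on the circle $\T=\mathbb R/\mathbb Z$. The unknowns are the density $\rho>0$ and the velocity $u$, and the force $f$ is given. The usual choices of pressure and viscosity are
\begin{equation}\label{EOS}
p(\rho)=c_p\rho^\gamma,\qquad \mu(\rho)=c_\mu\rho^\alpha,\qquad c_p\ne0,\quad c_\mu>0.
\end{equation}
Positive $c_p$ gives the barotropic Navier-Stokes equations, including the viscous shallow water system \cite{GP} when $\alpha=1$, $\gamma=2$. Negative $c_p$ with $\alpha=1$, $\gamma=\frac12$ gives the slender jet equations \cite{ED}, in which $\rho$ is the square of the radius of the jet.

Constantin, Drivas, Nguyen and Pasqualotto \cite[Theorem 1.1]{CDNP} proved that an $H^k$ solution, $k\ge3$, can be continued as long as its density stays away from zero, in each of the cases
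\begin{enumerate}
\item[(i)] $c_p>0$, $\alpha>\frac12$, $\gamma\ne1$, $\gamma\ge\alpha-\frac12$;
\item[(ii)] $c_p<0$, $\frac12<\alpha\le\frac32$, $\gamma<1$, $0<\gamma\le\alpha$;
\item[(iii)] $c_p>0$, $\gamma>1$, $\alpha\ge0$.
\end{enumerate}
For jets, this confirmed a conjecture of Constantin reported in \cite{ED}. We give a shorter proof, which uses only two properties of the constitutive laws.

\begin{theo}\label{theo:cont}
Let $p$ and $\mu>0$ be smooth functions on $(0,\infty)$ such that
\begin{equation}\label{hyp}
\int_1^\infty\frac{\mu(s)}{s}\,\de s=\infty,\qquad \inf_{s\ge1}\frac{s\,p'(s)}{\mu(s)}>-\infty.
\end{equation}
Let $k\ge2$ be an integer, let $0<T^*<\infty$, and let $f\in L^2(0,T;H^{k-1})$ for every $T>0$. Suppose that $(\rho,u)$ solves \eqref{eq:mass}--\eqref{eq:mom} on $[0,T^*)$, that
\begin{equation}\label{class}
\rho\in C([0,T];H^k),\qquad u\in C([0,T];H^k)\cap L^2(0,T;H^{k+1})
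\end{equation}
for every $T<T^*$, and that
\[
\cl:=\inf_{\T\times[0,T^*)}\rho>0.
\]
Then
\begin{equation}\label{concl}
\sup_{0\le t<T^*}\big(\|\rho(t)\|_{H^k}+\|u(t)\|_{H^k}\big)+\int_0^{T^*}\|u\|_{H^{k+1}}^2\,\de t<\infty,
\end{equation}
and $(\rho,u)$ extends to a solution with positive density which satisfies \eqref{class} for some $T>T^*$.
\end{theo}

\begin{rema}
For the laws \eqref{EOS} we have $sp'(s)/\mu(s)=\gamma c_pc_\mu^{-1}s^{\gamma-\alpha}$, so \eqref{hyp} says that
\[
\alpha\ge0,\qquad\text{and either}\quad \gamma c_p\ge0\quad\text{or}\quad\gamma\le\alpha.
\]
Cases (i) and (iii) satisfy the first alternative, and case (ii) the second. Thus Theorem \ref{theo:cont} contains \cite[Theorem 1.1]{CDNP}, with the same solution class and the same assumption on the force. We do not revisit the global existence and long-time results of that paper.
\end{rema}

\begin{rema}
The proof in \cite{CDNP} bounds the density separately in the three cases, quoting Mellet and Vasseur \cite{MV} for the last one. It then derives a nonlinear heat equation for the active potential $\mu(\rho)\p_xu-p(\rho)$, and estimates this potential in $L^2$, in $H^1$ and in higher norms by three further arguments. Kang and Vasseur \cite{KV} follow this route on the line. For positive pressure, Constantin, Drivas and Shvydkoy \cite{CDS} found a second proof, which constructs a new entropy at each order of differentiation and also handles nonlocal dissipation. Burtea and Haspot \cite{BH} sketch a proof on the line, again for positive pressure, by way of estimates of Hoff type. In \cite{CDNP} local existence requires a separate iteration scheme, to which \cite{CDS} refers.
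\end{rema}

Our proof consists of two lemmas. The first bounds $\rho$ in $L^\infty_tH^1_x$ and $u$ in $L^2_tH^1_x$. The second shows that, once $\rho$ is controlled in $H^1$ and $H^{n-1}$, the ordinary Sobolev energy $Y=\|\rho\|_{H^n}^2+\|u\|_{H^n}^2$ obeys
\[
Y'+c\|u\|_{H^{n+1}}^2\le C\big(1+\|u\|_{H^n}^2\big)Y+C\|f\|_{H^{n-1}}^2,\qquad n\ge1.
\]
The coefficient of $Y$ is exactly what the dissipation at order $n-1$ makes integrable in time. Gr\"onwall's lemma therefore carries us from each order to the next, and no auxiliary unknown is needed beyond the first lemma. The same inequality holds for Galerkin approximations, and this gives local existence.

The ingredients are classical. The functional in the first lemma is the sum of the energy and the Bresch-Desjardins entropy \cite{BD}; combinations of this kind are the $\kappa$-entropies of \cite{BDZ}. Bounding the density through such a functional goes back to Kanel' \cite{Ka}, and was done for degenerate viscosities in \cite{MV}, where $H^1$ bounds for $u$ are also deduced. The transport form of the entropy calculation is that of \cite{Ha,CDNP}. Splitting off a monotone part of the pressure is a familiar device, see \cite{Fe}, and the use of $\gamma\le\alpha$ to control a negative pressure by Gr\"onwall's lemma comes from \cite{CDNP}. The second lemma is an instance of the standard energy method, as in \cite{MN}. The point of this note is that these tools, arranged as below, are enough.

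\section{A priori estimates: the entropy and the density}

\begin{lemm}\label{lemm:entropy}
Under the hypotheses of Theorem \ref{theo:cont},
\[
\sup_{0\le t<T^*}\|\rho(t)\|_{H^1}+\int_0^{T^*}\|u\|_{H^1}^2\,\de t<\infty.
\]
\end{lemm}

\begin{proof}
By \eqref{hyp} and continuity, there is $K\ge0$ such that $p'(s)+K\mu(s)/s\ge0$ for all $s\ge\cl$. For such $s$ define
\[
\Phi(s)=\int_{\cl}^s\frac{\mu(z)}{z}\,\de z,\qquad q(s)=p(s)-p(\cl)+K\Phi(s),\qquad \pi(s)=s\int_{\cl}^s\frac{q(z)}{z^2}\,\de z.
\]
Then $q'$, $q$ and $\pi$ are nonnegative. Since $s\pi'-\pi=q$, equation \eqref{eq:mass} gives
\begin{equation}\label{eq:pi}
\ddt\int_\T\pi(\rho)\,\de x=-\int_\T q(\rho)\p_xu\,\de x=\int_\T u\,\p_xq(\rho)\,\de x.
\end{equation}
Set
\[
D_t=\p_t+u\p_x,\qquad r=\frac{\p_x\Phi(\rho)}{\rho}=\frac{\mu(\rho)\p_x\rho}{\rho^2},\qquad X=u+r.
\]
Because $k\ge2$, on each interval $[0,T]$ with $T<T^*$ the functions $u$ and $X$ are continuous with values in $H^1$ and have time derivatives in $L^2(0,T;L^2)$. This justifies the calculations that follow.

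By \eqref{eq:mass}, $D_t\Phi(\rho)=-\mu(\rho)\p_xu$. Differentiating in $x$ and using \eqref{eq:mass} again, we get $\rho D_tr=-\p_x(\mu(\rho)\p_xu)$. Moreover $\p_xp(\rho)=\p_xq(\rho)-K\rho r$. Hence \eqref{eq:mom} yields
\begin{align*}
\rho D_tu&=-\p_xq(\rho)+\rho(f+Kr)+\p_x(\mu(\rho)\p_xu),\\
\rho D_tX&=-\p_xq(\rho)+\rho(f+Kr).
\end{align*}
Multiply these equations by $u$ and $X$ respectively, integrate, and add twice \eqref{eq:pi}. The functional
\[
E=\int_\T\Big(\frac12\rho\,(u^2+X^2)+2\pi(\rho)\Big)\de x
\]
then satisfies
\begin{equation}\label{eq:E}
E'+\int_\T\mu(\rho)|\p_xu|^2\,\de x+\int_\T r\,\p_xq(\rho)\,\de x=\int_\T\rho\,(f+Kr)(u+X)\,\de x.
\end{equation}
The last integral on the left is nonnegative because $q'\ge0$. On the right, $r(u+X)=X^2-u^2\le X^2$ and $f(u+X)\le f^2+\frac12(u^2+X^2)$. Writing $M=\int_\T\rho\,\de x$ for the conserved mass, we obtain
\[
E'+\int_\T\mu(\rho)|\p_xu|^2\,\de x\le(2K+1)E+M\|f\|_{L^\infty}^2.
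\]
Since $f\in L^2(0,T^*;L^\infty)$, Gr\"onwall's lemma shows that
\begin{equation}\label{bound:E}
\sup_{0\le t<T^*}E(t)+\int_0^{T^*}\!\!\int_\T\mu(\rho)|\p_xu|^2\,\de x\,\de t<\infty.
\end{equation}

Now $\int_\T\rho r^2\,\de x\le4E$, and at each time $\rho$ takes its mean value $M$ at some point. By the Cauchy-Schwarz inequality,
\[
\max_\T\Phi(\rho)\le\Phi(M)+\int_\T|\p_x\Phi(\rho)|\,\de x=\Phi(M)+\int_\T\rho|r|\,\de x\le\Phi(M)+2\sqrt{ME}.
\]
As $\Phi(s)\to\infty$ when $s\to\infty$ by \eqref{hyp}, the density is bounded above on $\T\times[0,T^*)$. So $\rho$ and $\mu(\rho)$ both stay between positive constants. Then \eqref{bound:E} bounds $u$ and $\p_x\rho=\rho^2r/\mu(\rho)$ in $L^\infty(0,T^*;L^2)$, and $\p_xu$ in $L^2(0,T^*;L^2)$.
\end{proof}

\section{The Sobolev energy inequality}

From here on $p$ and $\mu>0$ may be any smooth functions on $(0,\infty)$. Let $b(s)=\mu(s)/s$, and choose $\varphi$ and $h$ with $\varphi'(s)=\mu(s)/s^2$ and $h'(s)=p'(s)/s$. For solutions with positive density in the class \eqref{class}, the system \eqref{eq:mass}--\eqref{eq:mom} is equivalent to
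\begin{equation}\label{sys}
\p_t\rho=-\p_x(\rho u),\qquad \p_tu=\p_x(b(\rho)\p_xu)+G,
\end{equation}
where
\[
G=\p_x\varphi(\rho)\,\p_xu-\p_x\Big(\frac{u^2}{2}+h(\rho)\Big)+f.
\]
We use the norms $\|g\|_{H^n}^2=\sum_{j=0}^n\|\p_x^jg\|_{L^2}^2$, and recall that for $n\ge1$ the space $H^n$ is an algebra embedded in $L^\infty$. Two standard linear facts allow us to differentiate $L^2$ norms in time.

\begin{enumerate}
\item[(a)] If $g\in L^2(0,T;H^1)$ and $\p_tg\in L^2(0,T;H^{-1})$, then $g\in C([0,T];L^2)$, and $\|g\|_{L^2}^2$ is absolutely continuous with derivative $2\langle\p_tg,g\rangle$. See \cite[Chapter III, Lemma 1.2]{Te}.
\item[(b)] If $u\in L^1(0,T;W^{1,\infty})$, $g\in L^\infty(0,T;L^2)$ and $S:=\p_tg+u\p_xg\in L^1(0,T;L^2)$, then $g\in C([0,T];L^2)$, and $\|g\|_{L^2}^2$ is absolutely continuous with derivative $\int_\T(g\,\p_xu+2S)g\,\de x$.
\end{enumerate}
To see (b), mollify $g$ in space. Friedrichs' lemma \cite[Lemma II.1]{DL} states that the mollifications satisfy $(\p_t+u\p_x)g_\varepsilon\to S$ in $L^1(0,T;L^2)$. The formula in (b) is elementary for $g_\varepsilon$ and for $g_\varepsilon-g_{\varepsilon'}$. Applied to the latter it shows that $g_\varepsilon$ converges in $C([0,T];L^2)$, and for the former we can then pass to the limit.

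\begin{lemm}\label{lemm:Hn}
Let $n\ge1$ be an integer, $R\ge1$, $T<\infty$ and $f\in L^2(0,T;H^{n-1})$. Let $(\rho,u)$ solve \eqref{sys} in the sense of distributions, with $\rho,u\in L^\infty(0,T;H^n)$, $u\in L^2(0,T;H^{n+1})$ and
\begin{equation}\label{R}
\rho\ge R^{-1},\qquad\|\rho\|_{H^1}+\|\rho\|_{H^{n-1}}\le R\qquad\text{for almost every }t.
\end{equation}
Then $\rho,u\in C([0,T];H^n)$. The function $Y=\|\rho\|_{H^n}^2+\|u\|_{H^n}^2$ is absolutely continuous, and
\begin{equation}\label{main}
Y'+c\|u\|_{H^{n+1}}^2\le C\big(1+\|u\|_{H^n}^2\big)Y+C\|f\|_{H^{n-1}}^2,
\end{equation}
where $c,C>0$ depend only on $n$, $R$, $p$ and $\mu$.
\end{lemm}

\begin{proof}
Set
\[
Q=\big(1+\|u\|_{H^n}\big)Y^{1/2}+\|\p_x^nu\|_{L^\infty}\in L^2(0,T).
\]
We write $O(Q)$ for any function whose $L^2(\T)$ norm is at most $CQ$.

{\bf Step 1.} (Products) By \eqref{R}, $\rho$ takes its values in a compact subset of $(0,\infty)$ determined by $R$. Every smooth function $F$ on $(0,\infty)$ satisfies
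\begin{equation}\label{comp}
\|F(\rho)\|_{H^j}\le C\|\rho\|_{H^j},\qquad1\le j\le n,
\end{equation}
with $C$ depending also on $F$. For $j=1$ this follows from the chain rule and $\|\rho\|_{L^2}\ge R^{-1}$. For $j\ge2$ it follows by induction, since
\[
\|F'(\rho)\p_x\rho\|_{H^{j-1}}\le C\|F'(\rho)\|_{H^{j-1}}\|\rho\|_{H^j}\le CR\|\rho\|_{H^j}.
\]
We deduce that
\begin{equation}\label{prod}
\p_x^iF(\rho)\,\p_x^\ell u=O(Q)\qquad\text{whenever}\quad i,\ell\ge1,\quad i+\ell\le n+1.
\end{equation}
Indeed, estimate the first factor in $L^2$ and the second in $L^\infty$. If $\ell<n$, this gives $C\|\rho\|_{H^n}\|u\|_{H^n}$. If $\ell=n$, then $i=1$ and it gives $C\|\rho\|_{H^1}\|\p_x^nu\|_{L^\infty}\le CR\|\p_x^nu\|_{L^\infty}$.

{\bf Step 2.} (Density) Let $0\le j\le n$. By the Leibniz rule and \eqref{prod},
\[
(\p_t+u\p_x)\p_x^j\rho=-\rho\,\p_x^{j+1}u+O(Q).
\]
The right side lies in $L^2(0,T;L^2)$, so (b) gives $\p_x^j\rho\in C([0,T];L^2)$. Also $\p_x^j\rho\,\p_xu=O(Q)$, by \eqref{prod} if $j\ge1$ and by the boundedness of $\rho$ if $j=0$. As $\|\rho\|_{H^n}\le Q$, the formula in (b) yields
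\begin{equation}\label{est:rho}
\frac12\ddt\|\p_x^j\rho\|_{L^2}^2=\int_\T\Big(\frac12\p_x^j\rho\,\p_xu-\rho\,\p_x^{j+1}u+O(Q)\Big)\p_x^j\rho\,\de x\le CQ\big(\|u\|_{H^{n+1}}+Q\big).
\end{equation}

{\bf Step 3.} (Velocity) The Leibniz rule and \eqref{prod} also give
\[
\p_x^j(b(\rho)\p_xu)=b(\rho)\p_x^{j+1}u+O(Q)\quad(0\le j\le n),\qquad\|\p_x\varphi(\rho)\,\p_xu\|_{H^{n-1}}\le CQ.
\]
Furthermore $\|u^2\|_{H^n}+\|h(\rho)\|_{H^n}\le CQ$, by the algebra property and \eqref{comp}. Consequently
\begin{equation}\label{est:G}
\|G\|_{H^{n-1}}\le CQ+\|f\|_{H^{n-1}},\qquad\|\p_tu\|_{H^{n-1}}\le C\big(\|u\|_{H^{n+1}}+Q\big)+\|f\|_{H^{n-1}}.
\end{equation}
Thus (a) applies to $\p_x^ju$ for $0\le j\le n$. It shows that $u\in C([0,T];H^n)$ and
\begin{equation}\label{id:u}
\frac12\ddt\|\p_x^ju\|_{L^2}^2=-\int_\T\big(b(\rho)\p_x^{j+1}u+O(Q)\big)\p_x^{j+1}u\,\de x+\langle\p_x^jG,\p_x^ju\rangle.
\end{equation}
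The last term is at most $\|G\|_{H^{n-1}}\|u\|_{H^{n+1}}$; for $j=n$ it equals $-\int_\T\p_x^{n-1}G\,\p_x^{n+1}u\,\de x$.

{\bf Step 4.} (Conclusion) We have $b(\rho)\ge b_0$ for some $b_0>0$ depending only on $R$ and $\mu$. Sum \eqref{est:rho} and \eqref{id:u} over $0\le j\le n$, and use \eqref{est:G} and $\|u\|_{L^2}\le Q$, to obtain
\[
\frac12Y'+b_0\|u\|_{H^{n+1}}^2\le C\big(Q+\|f\|_{H^{n-1}}\big)\|u\|_{H^{n+1}}+CQ^2.
\]
By Young's inequality,
\[
Y'+b_0\|u\|_{H^{n+1}}^2\le CQ^2+C\|f\|_{H^{n-1}}^2.
\]
Finally, $\p_x^nu$ has mean zero, so $\|\p_x^nu\|_{L^\infty}^2\le2\|\p_x^nu\|_{L^2}\|\p_x^{n+1}u\|_{L^2}$. Hence
\[
Q^2\le4\big(1+\|u\|_{H^n}^2\big)Y+4Y^{1/2}\|u\|_{H^{n+1}},
\]
and one more use of Young's inequality gives \eqref{main} with $c=b_0/2$.
\end{proof}

\section{Proof of Theorem \ref{theo:cont}}

Let $1\le n\le k$, and suppose that
\begin{equation}\label{ind}
\sup_{0\le t<T^*}\big(\|\rho(t)\|_{H^1}+\|\rho(t)\|_{H^{n-1}}\big)+\int_0^{T^*}\|u\|_{H^n}^2\,\de t<\infty.
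\end{equation}
For $n=1$ this is Lemma \ref{lemm:entropy}. Since $\cl>0$, Lemma \ref{lemm:Hn} applies on every interval $[0,T]$, $T<T^*$, with $R$ independent of $T$. By Gr\"onwall's lemma, for all $T<T^*$,
\[
Y(T)+c\int_0^T\|u\|_{H^{n+1}}^2\,\de t\le\Big(Y(0)+C\int_0^{T^*}\|f\|_{H^{n-1}}^2\,\de t\Big)\exp\Big(C\int_0^{T^*}\big(1+\|u\|_{H^n}^2\big)\,\de t\Big).
\]
The right side is finite by \eqref{ind}. This proves \eqref{ind} with $n+1$ in place of $n$. By induction we reach $n=k$, where the last display gives \eqref{concl}.

In view of \eqref{concl}, Lemma \ref{lemm:Hn} now applies with $n=k$ and $T=T^*$. Therefore $\rho,u\in C([0,T^*];H^k)$, and $\rho(T^*)\ge\cl$. Proposition \ref{prop:local} below provides a solution on some interval $[T^*,T^*+\tau]$ with data $(\rho(T^*),u(T^*))$ and positive density. Joining the two solutions at $T^*$ gives the required extension. \qed

\appendix

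\section{Local existence}

\begin{prop}\label{prop:local}
Let $p$ and $\mu>0$ be smooth on $(0,\infty)$, and let $k\ge2$ be an integer. Let $\rho_0,u_0\in H^k$ with $\delta:=\min_\T\rho_0>0$, and let $f\in L^2(0,1;H^{k-1})$. Then for some $\tau>0$ the system \eqref{eq:mass}--\eqref{eq:mom} has a solution with data $(\rho_0,u_0)$ which satisfies \eqref{class} with $T=\tau$ and has $\rho\ge\delta/2$.
\end{prop}

\begin{proof}
Let $P_N$ be the Fourier projection onto trigonometric polynomials of degree at most $N$, with $N$ so large that $P_N\rho_0\ge3\delta/4$. For pairs $(\rho,u)$ of such polynomials with $\rho>0$, consider the ordinary differential equation
\begin{equation}\label{galerkin}
\p_t\rho=-P_N\p_x(\rho u),\qquad\p_tu=P_N\big(\p_x(b(\rho)\p_xu)+G\big),\qquad(\rho,u)|_{t=0}=(P_N\rho_0,P_Nu_0).
\end{equation}
Its right side is a smooth vector field plus a square integrable function of time, so it is locally solvable. Let $Y=\|\rho\|_{H^k}^2+\|u\|_{H^k}^2$ and $A=1+\|\rho_0\|_{H^k}^2+\|u_0\|_{H^k}^2$. Let $[0,\tau_N)$ be the largest subinterval of $[0,1)$ on which the solution exists and satisfies
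\[
Y<A,\qquad\min_\T\rho>\delta/2.
\]
These conditions confine the solution to a compact subset of the domain of the vector field. So if $\tau_N<1$, one of them becomes an equality at time $\tau_N$.

On $[0,\tau_N)$, condition \eqref{R} holds with $n=k$ and $R=\max\{2/\delta,2\sqrt A\}$. The projection $P_N$ is orthogonal in every $H^j$, commutes with $\p_x$, and fixes $\rho$ and $u$. It therefore drops out of the energy identities \eqref{est:rho} and \eqref{id:u}, and it does not affect the bounds \eqref{est:G}. Hence \eqref{main} holds for \eqref{galerkin}, with the same constants. In addition, since $k\ge2$,
\[
\|\p_t\rho\|_{L^\infty}\le C\|\p_t\rho\|_{H^{k-1}}\le C\|\rho u\|_{H^k}\le C.
\]
Thus, for $t<\tau_N$ and with constants independent of $N$,
\[
Y(t)+c\int_0^t\|u\|_{H^{k+1}}^2\,\de s\le A-1+C\int_0^t\big(1+\|f\|_{H^{k-1}}^2\big)\,\de s,\qquad\min_\T\rho(t)\ge\frac{3\delta}{4}-Ct.
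\]
It follows that $\tau_N>\tau$ for some $\tau>0$ independent of $N$.

On $[0,\tau]$ the approximations are bounded in $L^\infty(0,\tau;H^k)$, and their velocities are bounded in $L^2(0,\tau;H^{k+1})$. Their time derivatives are bounded in $L^2(0,\tau;H^{k-1})$, by \eqref{est:G} and the bound for $\p_t\rho$ above. Since $H^k$ embeds compactly in $C^1(\T)$, the Arzel\`a-Ascoli theorem gives a subsequence converging in $C([0,\tau];C^1(\T))$. Along it, $\rho u$, $b(\rho)\p_xu$ and $G-f$ converge uniformly, so the limit solves \eqref{sys} in the sense of distributions and has data $(\rho_0,u_0)$. It inherits the Sobolev bounds and the inequality $\rho\ge\delta/2$. By Lemma \ref{lemm:Hn}, it belongs to the class \eqref{class}.
\end{proof}

\end{document}
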